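\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Mod}{\mathop{\mathrm{Mod}}}
\newcommand{\band}{\mathbin{\&}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\VP}{\mathsf{V}(\mathcal{P})}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary classification of the algebraic expansions of Abelian $\ell$-groups and perfect MV-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Campercholi, Casta\~no, D\'{\i}az Varela and Gispert proved that a sentence $\forall\exists!\bigwedge p=q$ true in some nontrivial Abelian $\ell$-group is equivalent to divisibility by a positive integer, and they obtained a parallel result for the variety generated by perfect MV-algebras. We give short elementary proofs of both theorems. The integer is the least common denominator of the rational solutions at integer arguments, and one explicit formula solves the system in every $\ell$-group divisible by it. The classification of the algebraic expansions of the associated logics follows.
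\end{abstract}

\section{Introduction}

A system of equations in unknowns $\bar z$ and parameters $\bar x$ defines new operations on any algebra in which it always has exactly one solution. The classes singled out by requirements of this kind are the \emph{algebraically expandable} (AE) classes of \cite{CV09}. For example, consider the following two equations in an Abelian $\ell$-group:
\[
2z=x+(x\vee -x), \qquad\qquad z+(z\vee 0)=x.
\]
The first always has the unique solution $z=x\vee 0$. The second turns out to be uniquely solvable for all $x$ exactly when the group is divisible by $2$.

In \cite{CCDG20} (see \cite{CCDG23} for the journal version) Campercholi, Casta\~no, D\'{\i}az Varela and Gispert show that, apart from triviality, divisibility is all that such systems can express. Thus the AE-classes of Abelian $\ell$-groups form the lattice $\mathbf 1\oplus\mathbf 2^\omega$. For the variety generated by perfect MV-algebras they obtain $\mathbf 2\oplus\mathbf 2^\omega$, and from these results they read off the algebraic expansions of the two associated logics. Their proof reduces to totally ordered algebras by means of sheaf representations and Volger's preservation theorem. It then uses existentially closed ordered groups and J\'onsson's lemma, and it reaches MV-algebras through cancellative hoops and a theorem of Aglian\`o and Panti. (Comparisons and statement numbers refer to \cite{CCDG20}.)

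The proof given here needs none of these tools. We solve the system over the rationals, and let $k$ be the least common denominator of the solutions at integer arguments. Uniqueness forces every model to be divisible by $k$. Uniqueness also yields an inequality that glues the linear pieces of the rational solution into a term, and this term solves the system in every $\ell$-group divisible by $k$. Besides textbook facts, the classification uses only that the integers generate Abelian $\ell$-groups as a quasivariety, and the representation of perfect MV-algebras by Di Nola and Lettieri. Both are also used in \cite{CCDG20}.

The expansion of Abelian $\ell$-groups in which all implicit operations become explicit has been studied by Caicedo \cite{Cai07} and, under the name of Beth companion, by Carai, Kurtzhals and Moraschini \cite[Example 13.13]{CKM25}. We do not rely on those results. The ideas that we do borrow are credited where they occur.

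Section \ref{S:prelim} fixes notation. Section \ref{S:logic} recalls, with a proof, the link between AE-classes and logics; it is needed only for the logical consequences. The classification is proved in Section \ref{S:groups} for $\ell$-groups (Theorems \ref{T:EFD-G} and \ref{T:AE-G}) and in Section \ref{S:MV} for MV-algebras (Theorems \ref{T:EFD-P} and \ref{T:AE-P}).

\section{Preliminaries}\label{S:prelim}

We follow the terminology of \cite{CCDG20}. An \emph{EFD-sentence} is a sentence
\[
\varphi=\forall x_1\dots x_n\,\exists!z_1\dots z_m\ \alpha(\bar x,\bar z),
\]
where $\alpha$ is a finite conjunction of equations. We allow $m=0$, so that identities are EFD-sentences. This adds no expressive power, as one can always append an equation $z=x$ in fresh variables. An \emph{AE-subclass} of a class $\mathcal K$ is a class $\mathcal K\cap\Mod(\Sigma)$ with $\Sigma$ a set of EFD-sentences. We write $\varphi\sim\psi$ in $\mathcal K$ when $\varphi$ and $\psi$ have the same models in $\mathcal K$, and $\oplus$ denotes the ordinal sum of posets.

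The sentence $\varphi$ splits into an existence part $E(\varphi):=\forall\bar x\exists\bar z\,\alpha(\bar x,\bar z)$ and a uniqueness part
\[
U(\varphi):=\forall\bar x\bar y\bar z\,\bigl(\alpha(\bar x,\bar y)\band\alpha(\bar x,\bar z)\to\bar y=\bar z\bigr).
\]
Homomorphisms carry solutions of $\alpha$ to solutions, so $E(\varphi)$ passes to homomorphic images. Being a conjunction of quasi-identities, $U(\varphi)$ passes to subalgebras. Since equations are solved coordinatewise, a direct product satisfies $\varphi$ if and only if all its factors do.

\section{Algebraic expansions of logics}\label{S:logic}

Let $L$ be a finitary, finitely algebraizable logic in a language $\tau$, with equivalent quasivariety $\cQ$ and equivalence formulas $\Delta(x,y)$. Let $\Sigma$ be a set of EFD-sentences in $\tau$. For each $\varphi\in\Sigma$, written as above, take new $n$-ary symbols $\bar f=f_1,\dots,f_m$. Interpreting them as the solution of $\alpha$ turns $\cQ\cap\Mod(\Sigma)$ into a quasivariety $\cQ^\Sigma$. The \emph{algebraic expansion} $L^\Sigma$ is obtained by adding to $L$ the axioms and rules
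\[
\vdash\Delta(\alpha(\bar x,\bar f(\bar x))),\qquad
\Delta(\alpha(\bar x,\bar y)),\ \Delta(\alpha(\bar x,\bar z))\vdash\Delta(y_j,z_j),
\]
where $\Delta$ is applied to each equation of $\alpha$. By \cite[Theorem 1 and Corollary 2]{Cai04}, $L^\Sigma$ is algebraized by $\cQ^\Sigma$, with the equivalence formulas and defining equations of $L$.

Consider a translation $T$ that fixes $\tau$ and replaces each new $n$-ary symbol of $L^{\Sigma'}$ by an $n$-ary term of $L^\Sigma$.\footnote{If $\tau$ has no constants, a new constant may be replaced by a unary term with constant value. Both languages studied below contain $0$.} It is a \emph{$\tau$-morphism} if it preserves consequence. It is a \emph{$\tau$-interpretation} if for each $\mathbf A\in\cQ^\Sigma$ the algebra $\mathbf A^T$ that it induces on $A$ lies in $\cQ^{\Sigma'}$. The two logics are \emph{$\tau$-equipollent} if there are $\tau$-morphisms in both directions whose composites send each formula to an interderivable one. The two quasivarieties are \emph{$\tau$-term-equivalent} if there are $\tau$-interpretations in both directions that are mutually inverse on algebras.

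\begin{theorem}[{\cite[Theorem 3.2]{CCDG20}}]\label{T:logic}
The $\tau$-morphisms from $L^{\Sigma'}$ to $L^\Sigma$ are the $\tau$-interpretations of $\cQ^{\Sigma'}$ in $\cQ^\Sigma$, and one exists if and only if $\cQ\cap\Mod(\Sigma)\subseteq\cQ\cap\Mod(\Sigma')$. Equality of these classes is equivalent both to $\tau$-equipollency of the logics and to $\tau$-term-equivalence of the quasivarieties.
\end{theorem}

\begin{proof}
A translation fixes the equivalence formulas and the defining equations. Hence it preserves consequence if and only if it sends quasi-identities of $\cQ^{\Sigma'}$ to quasi-identities of $\cQ^\Sigma$, that is, if and only if it is an interpretation. An interpretation gives the inclusion, because $\mathbf A$ and $\mathbf A^T$ have the same $\tau$-reduct. Conversely, if the inclusion holds, each $\varphi\in\Sigma'$ is true in the free algebra of $\cQ^\Sigma$ on $\bar x$. So there are terms $\bar s$ with $\cQ^\Sigma\vDash\forall\bar x\,\alpha(\bar x,\bar s(\bar x))$, and $\bar f\mapsto\bar s$ is an interpretation.

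Finally, members of either quasivariety are determined by their $\tau$-reducts, so interpretations in opposite directions are always mutually inverse. Their composites then send each term to an identically equal, hence interderivable, term.
\end{proof}

So the algebraic expansions of $L$, taken up to equipollency and ordered by morphisms, form the dual of the lattice of AE-subclasses of $\cQ$.

\begin{lemma}\label{L:cons}
If $\Sigma\subseteq\Sigma'$ and every member of $\cQ$ embeds in a member of $\cQ\cap\Mod(\Sigma')$, then $L^{\Sigma'}$ is conservative over $L^\Sigma$.
\end{lemma}

\begin{proof}
By uniqueness, an embedding between models of $\Sigma$ preserves the operations that $\Sigma$ defines. Thus each member of $\cQ^\Sigma$ embeds in a reduct of a member of $\cQ^{\Sigma'}$, and a quasi-identity failing in $\cQ^\Sigma$ fails in $\cQ^{\Sigma'}$.
\end{proof}

\section{Algebraic expansions of Abelian $\ell$-groups and their logic}\label{S:groups}

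Let $\cG$ be the variety of Abelian $\ell$-groups ($\ell$-groups, for short) in the language $\tau_\cG=\{+,-,0,\vee,\wedge\}$. Let $\bZ$ and $\bQ$ be the $\ell$-groups of integers and rationals. We put $|x|:=x\vee-x$, and $\bar ag:=(a_1g,\dots,a_ng)$ when $\bar a\in\bZ^n$ and $g$ is an element of an $\ell$-group. Note that $x\ge0$ is the equation $x\wedge0=0$. We use the following classical facts.

\begin{lemma}\label{L:facts}
Let $\mathbf G\in\cG$ and $0\le g\in G$.
\begin{enumerate}
\item The map $i\mapsto ig$ is a homomorphism $\bZ\to\mathbf G$, injective if $g\ne0$. Multiplication by a positive integer is an injective endomorphism of $\mathbf G$.
\item The set $\{w\in G:|w|\le Ng\text{ for some integer }N\ge1\}$ is the kernel of a homomorphism of $\ell$-groups.
\item Every quasi-identity true in $\bZ$ is true in $\mathbf G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 and 2 see \cite{Glass}. Item 3 goes back to \cite{Wei65,Khi66}, and we recall the reason. By subdirect representation, a quasi-identity that fails in $\cG$ fails at a tuple of a totally ordered group. The failure is a consequence of finitely many homogeneous linear equations and strict inequalities, with integer coefficients, that the tuple satisfies. Elimination of variables gives a rational solution of these conditions, and hence an integer one.
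\end{proof}

\subsection{AE-classes of $\ell$-groups}

Fix an EFD-sentence $\varphi=\forall\bar x\exists!\bar z\,\alpha(\bar x,\bar z)$ with a nontrivial model $\mathbf H\in\cG$. If $\alpha$ consists of the equations $p_i=q_i$, put $t:=\sum_i|p_i-q_i|$. In every $\ell$-group we have $t\ge0$, and $\alpha$ is equivalent to $t(\bar x,\bar z)=0$.

\begin{lemma}\label{L:Q}
$\cG\vDash U(\varphi)$ and $\bQ\vDash\varphi$.
\end{lemma}

\begin{proof}
Since $\bZ$ embeds in $\mathbf H$, it satisfies $U(\varphi)$, and so does $\cG$ by Lemma \ref{L:facts}.3. For $\bar a\in\bZ^n$, the quasi-identity
\[
\forall y\bar z\,\bigl(y\ge0\band\alpha(\bar ay,\bar z)\to y=0\bigr)
\]
fails in $\mathbf H$, hence in $\bZ$. So $\alpha(c\bar a,\bar z)$ has an integer solution for some integer $c>0$. Multiplication by a positive rational is an automorphism of $\bQ$, so $\bQ\vDash E(\varphi)$.
\end{proof}

Let $F=(F_1,\dots,F_m)\colon\bQ^n\to\bQ^m$ be the function defined by $\alpha$. It satisfies $F(q\bar x)=qF(\bar x)$ for rational $q>0$. We show next that $F$ has finitely many linear pieces, and that they need no more denominators than the values of $F$ at integer points do. The use of cones and of differences of their integer points is adapted from \cite[Lemmas 4.9 and 4.10]{CCDG20}. Here it is applied directly to the graph of $F$, and the dimension of the cones plays no role.

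\begin{lemma}\label{L:pieces}
There is a least positive integer $k$ such that $kF(\bZ^n)\subseteq\bZ^m$. Moreover, there are integer matrices $M_1,\dots,M_r$ such that
\[
F(k\bar x)\in\{M_1\bar x,\dots,M_r\bar x\}\quad\text{for every }\bar x\in\bQ^n.
\]
\end{lemma}

\begin{proof}
By a \emph{cone} we mean a nonempty subset of $\bQ^{n+m}$ closed under non-negative rational linear combinations. For each term in $\bar x,\bar z$, the space $\bQ^{n+m}$ is a finite union of cones on each of which the term agrees with a linear form. This follows by induction: intersect the cones for $p$ with those for $q$ and, to handle $p\vee q$ and $p\wedge q$, cut each intersection into the parts $p\le q$ and $p\ge q$. Therefore the graph of $F$, which is the zero set of $t$, is a finite union of cones.

Let $C$ be one of them, and consider the subspace $C-C$. Suppose $(\bar a,\bar b)=u-v$ with $u,v\in C$ and $\bar a\in\bZ^n$. Adding a suitable positive multiple of $v$ to both $u$ and $v$, we may assume that $v$ has integer coordinates. As $u$ and $v$ lie on the graph of $F$, we get
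\begin{equation}\label{E:diff}
\bar b=F(\bar a+\bar c)-F(\bar c)\quad\text{for some }\bar c\in\bZ^n.
\end{equation}
The case $\bar a=\bar0$ shows that $C-C$ is the graph of a linear map $\lambda$ defined on a subspace $V$ of $\bQ^n$. By \eqref{E:diff}, $\lambda$ sends $V\cap\bZ^n$ into the group $\Lambda$ generated by $F(\bZ^n)$. The group $\bZ^n/(V\cap\bZ^n)$ is torsion-free, hence free, so $V\cap\bZ^n$ is a direct summand of $\bZ^n$. Extending $\lambda$ by zero on a complement, we obtain a linear map $\lambda_C\colon\bQ^n\to\bQ^m$ whose graph contains $C$ and such that $\lambda_C(\bZ^n)\subseteq\Lambda$.

At each point $F$ agrees with one of the finitely many maps $\lambda_C$. Their matrices have a common denominator, so $k$ exists. Since $k\Lambda\subseteq\bZ^m$, the maps $k\lambda_C$ have integer matrices, and these are the $M_i$.
\end{proof}

The next step replaces the passage from totally ordered $\ell$-groups to arbitrary ones.

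\begin{lemma}\label{L:term}
There are $\tau_\cG$-terms $s_1(\bar x),\dots,s_m(\bar x)$ such that $\cG\vDash\forall\bar x\,\alpha(k\bar x,\bar s(\bar x))$.
\end{lemma}

\begin{proof}
In the free $\ell$-group on $\bar x,\bar y,\bar z$, apply Lemma \ref{L:facts}.2 to $g:=t(\bar x,\bar y)+t(\bar x,\bar z)$. In the quotient both $\alpha(\bar x,\bar y)$ and $\alpha(\bar x,\bar z)$ hold, so $\bar y=\bar z$ there by $U(\varphi)$. Thus each $y_j-z_j$ lies in the kernel, and for some positive integer $N$ the inequalities
\begin{equation}\label{E:bound}
|y_j-z_j|\le N\bigl(t(\bar x,\bar y)+t(\bar x,\bar z)\bigr)\qquad(1\le j\le m)
\end{equation}
hold identically in $\cG$. Evaluate them in $\bQ$, with $k\bar x$ in place of $\bar x$ and $F(k\bar x)$ in place of $\bar y$. We find that
\[
F_j(k\bar x)\le z_j+Nt(k\bar x,\bar z)\quad\text{for all }\bar z\in\bQ^m,
\]
and equality holds when $\bar z=F(k\bar x)$. By Lemma \ref{L:pieces}, one of the tuples $M_i\bar x$ is equal to $F(k\bar x)$. Hence the term
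\begin{equation}\label{E:term}
s_j(\bar x):=\bigwedge_{i=1}^r\bigl((M_i\bar x)_j+Nt(k\bar x,M_i\bar x)\bigr)
\end{equation}
takes the value $F_j(k\bar x)$ at every $\bar x\in\bQ^n$. So the equations $\alpha(k\bar x,\bar s(\bar x))$ hold identically in $\bQ$, hence in $\bZ$, hence in $\cG$.
\end{proof}

Formula \eqref{E:term} is modelled on McShane's extension formula \cite{McS34}, and \eqref{E:bound} plays the part of an error bound in the style of Hoffman \cite{Hof52}. Together they let us avoid Beynon's general description of $\ell$-group terms as piecewise linear functions \cite{Bey77}.

For a positive integer $d$ let $\delta_d:=\forall x\exists!z\ dz=x$. As $\ell$-groups are torsion-free, $\mathbf G\vDash\delta_d$ means that $G=dG$. This holds if and only if $G=pG$ for all primes $p$ dividing $d$.

\begin{theorem}[{\cite[Theorem 4.12]{CCDG20}}]\label{T:EFD-G}
If the EFD-sentence $\varphi$ has a nontrivial model in $\cG$, then $\varphi\sim\delta_k$ in $\cG$ for some positive integer $k$.
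\end{theorem}

\begin{proof}
Take $k$ from Lemma \ref{L:pieces}. If $\mathbf G\vDash\delta_k$, every $n$-tuple from $G$ has the form $k\bar g$, so $\mathbf G\vDash\varphi$ by Lemmas \ref{L:Q} and \ref{L:term}.

Conversely, let $\mathbf G\vDash\varphi$ and let $p$ be a prime factor of $k$. Since $k$ is least, there is $\bar a\in\bZ^n$ such that the integer tuple $\bar b:=kF(\bar a)$ has a coordinate $b_j$ prime to $p$. Note that $\bZ\vDash\alpha(k\bar a,\bar b)$. Given $0\le g\in G$, let $\bar h$ be the solution of $\alpha(\bar ag,\bar z)$ in $\mathbf G$. The two homomorphisms of Lemma \ref{L:facts}.1 give
\[
\mathbf G\vDash\alpha(k\bar ag,\bar bg)\quad\text{and}\quad\mathbf G\vDash\alpha(k\bar ag,k\bar h).
\]
By uniqueness $b_jg=kh_j\in pG$, and so $g\in pG$ because $b_j$ is invertible modulo $p$. Every element of $G$ is a difference of two non-negative ones, so $G=pG$. Thus $\mathbf G\vDash\delta_k$.
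\end{proof}

For a set $S$ of primes put $\Sigma_S:=\{\delta_p:p\in S\}$, and let $\bZ[S^{-1}]\subseteq\bQ$ consist of the fractions whose denominators have all their prime factors in $S$.

\begin{theorem}[{\cite[Theorem 4.13]{CCDG20}}]\label{T:AE-G}
Each AE-subclass of $\cG$ other than the trivial one is $\cG\cap\Mod(\Sigma_S)$ for exactly one set $S$ of primes. The AE-subclasses of $\cG$ form a lattice isomorphic to $\mathbf 1\oplus\mathbf 2^\omega$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:EFD-G}, each axiom of a nontrivial AE-subclass can be replaced by finitely many $\delta_p$ with $p$ prime. Since $\bZ[S^{-1}]\vDash\delta_p$ exactly when $p\in S$, the class given by $S$ is contained in the one given by $S'$ exactly when $S'\subseteq S$. Finally, $\mathbf 2^\omega$ is self-dual.
\end{proof}

\subsection{The algebraic expansions of $Bal$}

The Logic of Equilibrium $Bal$, written in the language $\tau_\cG$, is algebraized by $\cG$ \cite{GLS04}. Put $Bal^S:=Bal^{\Sigma_S}$. Its uniqueness rules are already derivable in $Bal$, since $\cG\vDash U(\delta_p)$.

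\begin{theorem}[{\cite[Theorem 4.14]{CCDG20}}]
Up to $\tau_\cG$-equipollency, the algebraic expansions of $Bal$ are, without repetitions, the logics $Bal^S$ and the inconsistent logic. They form the lattice $\mathbf 2^\omega\oplus\mathbf 1$. If $S\subseteq S'$, then $Bal^{S'}$ is conservative over $Bal^S$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{T:logic} and \ref{T:AE-G}. Lemma \ref{L:cons} applies because every $\ell$-group embeds in its divisible hull.
\end{proof}

\section{Algebraic expansions of perfect MV-algebras and of $L_\cP$}\label{S:MV}

We take MV-algebras in the language $\tau_{\mathcal{MV}}=\{+,\neg,0\}$ and refer to \cite{CDM00} for their basic theory. As usual $1:=\neg0$, $kx$ is the sum of $k$ copies of $x$, and $x^k:=\neg(k\neg x)$. The identity $2x=x$ defines the Boolean algebras, and $\mathbf 2$ is the two-element one. A nontrivial MV-algebra is \emph{perfect} if, for each element $a$, either $a$ or $\neg a$ belongs to every maximal ideal. Let $\cP$ be the class of perfect MV-algebras and $\VP$ the variety it generates.

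Di Nola and Lettieri \cite{DL94} proved that the members of $\cP$ are, up to isomorphism, the algebras $\mathbf P(\mathbf G):=\Gamma(\bZ\mathbin{\vec\times}\mathbf G,(1,0))$ with $\mathbf G\in\cG$, where $\vec\times$ is the lexicographic product. Write $\pr0g$ for $(0,g)$ and $\pr1g$ for $(1,-g)$. Then $\mathbf P(\mathbf G)$ consists of the pairs $\pr eg$ with $e\in\{0,1\}$ and $0\le g\in G$, its zero is $\pr00$, and its operations are given by commutativity and
\begin{equation}\label{E:ops}
\begin{aligned}
\neg\pr eg&=\pr{1-e}g, &\qquad \pr0g+\pr0h&=\pr0{g+h},\\
\pr1g+\pr1h&=\pr10, & \pr0g+\pr1h&=\pr1{(h-g)\vee0}.
\end{aligned}
\end{equation}
In particular, the first coordinate is a homomorphism onto $\mathbf 2$.

\subsection{AE-classes in $\VP$}

Put $\beta(x):=2(x^2)$ and, following \cite{CCDG20},
\[
\mathsf t_k(z):=(kz\wedge\neg\beta(z))\vee z^k,\qquad\varepsilon_k:=\forall x\exists!z\ \mathsf t_k(z)=x.
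\]
From \eqref{E:ops} we get
\begin{equation}\label{E:beta}
\beta(\pr eg)=\pr e0,\qquad\mathsf t_k(\pr eg)=\pr e{kg}.
\end{equation}
Hence $\mathbf P(\mathbf G)\vDash\varepsilon_k$ if and only if $\mathbf G\vDash\delta_k$.

We first treat perfect algebras. The division into cases and the use of absolute values come from \cite[Lemmas 5.3 and 5.8]{CCDG20}. The coordinates \eqref{E:ops} allow us to go straight to $\ell$-groups.

\begin{lemma}\label{L:perfect}
An EFD-sentence true in $\mathbf 2$ is equivalent in $\cP$ to $\forall x\,2x=x$ or to some $\varepsilon_k$.
\end{lemma}

\begin{proof}
Let $\varphi=\forall\bar x\exists!\bar z\,\alpha$ be the sentence. Fix $\bar e\in\{0,1\}^n$, and let $\bar e'$ be the solution of $\alpha(\bar e,\bar z)$ in $\mathbf 2$. By \eqref{E:ops} and induction, for each MV-term $p(\bar x,\bar z)$ there is a $\tau_\cG$-term $p_{\bar e}$ such that, in every $\mathbf P(\mathbf G)$,
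\[
p\bigl(\pr{\bar e}{\bar g},\pr{\bar e'}{\bar h}\bigr)=\pr{p^{\mathbf 2}(\bar e,\bar e')}{p_{\bar e}(\bar g,\bar h)},
\]
where tuples are paired coordinatewise. Let $\alpha_{\bar e}$ result from $\alpha$ by replacing each equation $p=q$ with $p_{\bar e}=q_{\bar e}$. Projecting onto $\mathbf 2$, we see that any solution of $\alpha(\pr{\bar e}{\bar g},\bar z)$ has first coordinates $\bar e'$. So the solutions are exactly the tuples $\pr{\bar e'}{\bar h}$ with $\bar h\ge\bar0$ and $\mathbf G\vDash\alpha_{\bar e}(\bar g,\bar h)$. Consequently, $\mathbf P(\mathbf G)\vDash\varphi$ if and only if $\mathbf G$ satisfies the $2^n$ EFD-sentences
\[
\varphi_{\bar e}:=\forall\bar x\exists!\bar z\,\bigl(\bar z\ge\bar0\band\alpha_{\bar e}(|x_1|,\dots,|x_n|,\bar z)\bigr).
\]
If one of them has only trivial models in $\cG$, then $\mathbf P(\mathbf G)\vDash\varphi$ exactly when $\mathbf G$ is trivial, so $\varphi\sim\forall x\,2x=x$ in $\cP$. Otherwise Theorem \ref{T:EFD-G} gives $\varphi_{\bar e}\sim\delta_{k_{\bar e}}$ in $\cG$ for each $\bar e$. Their conjunction is then equivalent to $\delta_k$ for $k:=\prod_{\bar e}k_{\bar e}$, and $\varphi\sim\varepsilon_k$ in $\cP$.
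\end{proof}

Now let $\mathbf A\in\VP$ be nontrivial. The term $\beta$ defines a retraction of $\mathbf A$ onto a subalgebra $\beta(\mathbf A)$ that is Boolean. Indeed, this statement amounts to a list of identities, and they hold in $\cP$ by \eqref{E:beta}. For each finite subalgebra $\mathbf B$ of $\beta(\mathbf A)$ let $\mathbf A_B:=\beta^{-1}(\mathbf B)$, a subalgebra of $\mathbf A$ containing $\mathbf B$. Since Boolean algebras are locally finite, every finite subset of $A$ lies in some $\mathbf A_B$.

Boolean retractions are a familiar tool (see \cite{CT02}), and the next lemma is a variant of the decomposition of finitely generated members of $\VP$ due to Caramello and Russo \cite{CR16}.

\begin{lemma}\label{L:product}
If $\beta(A)=\{0,1\}$, then $\mathbf A$ is perfect. In general, each $\mathbf A_B$ is a finite direct product of perfect algebras.
\end{lemma}

\begin{proof}
Suppose $\beta(A)=\{0,1\}$. As $\beta(a)\le2a$, no proper ideal contains an element $a$ with $\beta(a)=1$. So the ideal $\beta^{-1}(0)$ is the only maximal one, and it contains $a$ or $\neg a$ for each $a$.

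In general, let $b_1,\dots,b_r$ be the atoms of $\mathbf B$. As for any partition of $1$ into Boolean elements, $a\mapsto(a\wedge b_1,\dots,a\wedge b_r)$ is an isomorphism of $\mathbf A_B$ onto the product of its interval algebras $[0,b_i]$ \cite[Section 6.4]{CDM00}. In the $i$-th factor the term $\beta$ sends $a\wedge b_i$ to $\beta(a)\wedge b_i$, which is $0$ or $b_i$. So each factor is perfect by the first part.
\end{proof}

\begin{lemma}\label{L:transfer}
Let $\varphi,\psi$ be EFD-sentences true in $\mathbf 2$. If they are equivalent in $\cP$, they are equivalent in $\VP$.
\end{lemma}

\begin{proof}
Let $\mathbf A\in\VP$ be a nontrivial model of $\varphi$. We claim that each $\mathbf A_B$ satisfies $\varphi$. Uniqueness is inherited from $\mathbf A$. Given $\bar a$ from $\mathbf A_B$, let $\bar c$ solve $\alpha(\bar a,\bar z)$ in $\mathbf A$. Then $\beta(\bar c)$ is the unique solution of $\alpha(\beta(\bar a),\bar z)$ in $\mathbf A$. This last system has a solution in $\mathbf B$, which is a power of $\mathbf 2$. So $\beta(\bar c)$ lies in $\mathbf B$, that is, $\bar c$ lies in $\mathbf A_B$, proving the claim.

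The perfect factors of $\mathbf A_B$ therefore satisfy $\varphi$, hence $\psi$, and so $\mathbf A_B\vDash\psi$. Since every finite subset of $A$ lies in some $\mathbf A_B$, both $E(\psi)$ and $U(\psi)$ hold in $\mathbf A$. The other implication is symmetric.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.14]{CCDG20}}]\label{T:EFD-P}
An EFD-sentence with a nontrivial model in $\VP$ is equivalent in $\VP$ to $\forall x\,2x=x$ or to some $\varepsilon_k$.
\end{theorem}

\begin{proof}
Let $\mathbf A$ be such a model. Then $\mathbf 2$ is a subalgebra of $\mathbf A$ and, by way of $\beta(\mathbf A)$, a homomorphic image of it. So the sentence holds in $\mathbf 2$, and Lemmas \ref{L:perfect} and \ref{L:transfer} apply.
\end{proof}

For a set $S$ of primes we now put $\Sigma_S:=\{\varepsilon_p:p\in S\}$.

\begin{theorem}[{\cite[Theorem 5.15]{CCDG20}}]\label{T:AE-P}
The AE-subclasses of $\VP$ are, without repetitions, the trivial class, the class of Boolean algebras, and the classes $\VP\cap\Mod(\Sigma_S)$. They form a lattice isomorphic to $\mathbf 2\oplus\mathbf 2^\omega$.
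\end{theorem}

\begin{proof}
By \eqref{E:beta}, the identities $\mathsf t_1(z)=z$ and $\mathsf t_{kl}(z)=\mathsf t_k(\mathsf t_l(z))$ hold in $\VP$. A composite of commuting maps is bijective exactly when each of them is, so $\varepsilon_k$ is equivalent to the set of all $\varepsilon_p$ with $p$ a prime factor of $k$. Boolean algebras satisfy $\mathsf t_p(z)=z$, hence every $\varepsilon_p$. By Theorem \ref{T:EFD-P} the list is therefore complete. The algebra $\mathbf P(\bZ[S^{-1}])$ is not Boolean, and it satisfies $\varepsilon_p$ exactly when $p\in S$. So the classes given by the sets $S$ lie strictly above the Boolean algebras and are ordered by reverse inclusion of these sets.
\end{proof}

\subsection{The algebraic expansions of the logic $L_\cP$}

Let $L_\cP$ be the axiomatic extension of \L ukasiewicz logic algebraized by $\VP$, and put $L_\cP^S:=L_\cP^{\Sigma_S}$. Every nontrivial member of $\VP$ is a subdirect product of nontrivial chains \cite[Section 1.3]{CDM00}. These have no Boolean elements besides $0$ and $1$, so they are perfect by Lemma \ref{L:product}. Thus every member of $\VP$ embeds in a product $\prod_i\mathbf P(\mathbf G_i)$. Passing to divisible hulls of the $\mathbf G_i$, we see that it embeds in a model of all the $\varepsilon_p$. In particular $\VP\vDash U(\varepsilon_p)$, so the uniqueness rules of $L_\cP^S$ are derivable in $L_\cP$.

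\begin{theorem}[{\cite[Theorem 5.16]{CCDG20}}]
Up to $\tau_{\mathcal{MV}}$-equipollency, the algebraic expansions of $L_\cP$ are, without repetitions, the logics $L_\cP^S$, classical propositional logic and the inconsistent logic. They form the lattice $\mathbf 2^\omega\oplus\mathbf 2$. If $S\subseteq S'$, then $L_\cP^{S'}$ is conservative over $L_\cP^S$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{T:logic} and \ref{T:AE-P}, and apply Lemma \ref{L:cons} to the embeddings just described.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bey77}
W.~M. Beynon.
Applications of duality in the theory of finitely generated lattice-ordered abelian groups.
\emph{Canad. J. Math.}, 29:243--254, 1977.

\bibitem{Cai04}
X.~Caicedo.
Implicit connectives of algebraizable logics.
\emph{Studia Logica}, 78:155--170, 2004.

\bibitem{Cai07}
X.~Caicedo.
Implicit operations in MV-algebras and the connectives of \L ukasiewicz logic.
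In \emph{Algebraic and Proof-theoretic Aspects of Non-classical Logics}, Lecture Notes in Computer Science 4460. Springer, 2007.

\bibitem{CCDG20}
M.~Campercholi, D.~Casta\~no, J.~P. D\'{\i}az Varela, and J.~Gispert.
Algebraic expansions of logics and algebras and a case study of Abelian $\ell$-groups and perfect MV-algebras.
arXiv:2006.09572, 2020.

\bibitem{CCDG23}
M.~Campercholi, D.~Casta\~no, J.~P. D\'{\i}az Varela, and J.~Gispert.
Algebraic expansions of logics.
\emph{J. Symbolic Logic}, 88, 2023.

\bibitem{CV09}
M.~Campercholi and D.~Vaggione.
Algebraically expandable classes.
\emph{Algebra Universalis}, 61:151--186, 2009.

\bibitem{CKM25}
L.~Carai, M.~Kurtzhals, and T.~Moraschini.
The theory of implicit operations.
arXiv:2512.14326, 2025.

\bibitem{CR16}
O.~Caramello and A.~C. Russo.
Lattice-ordered abelian groups and perfect MV-algebras: a topos-theoretic perspective.
\emph{Bull. Symbolic Logic}, 22, 2016. arXiv:1409.4730.

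\bibitem{CDM00}
R.~Cignoli, I.~M.~L. D'Ottaviano, and D.~Mundici.
\emph{Algebraic Foundations of Many-Valued Reasoning}.
Kluwer, Dordrecht, 2000.

\bibitem{CT02}
R.~Cignoli and A.~Torrens.
Free algebras in varieties of BL-algebras with a Boolean retract.
\emph{Algebra Universalis}, 48:55--79, 2002.

\bibitem{DL94}
A.~Di~Nola and A.~Lettieri.
Perfect MV-algebras are categorically equivalent to abelian $\ell$-groups.
\emph{Studia Logica}, 53:417--432, 1994.

\bibitem{GLS04}
A.~Galli, R.~A. Lewin, and M.~Sagastume.
The logic of equilibrium and abelian lattice ordered groups.
\emph{Arch. Math. Logic}, 43:141--158, 2004.

\bibitem{Glass}
A.~M.~W. Glass.
\emph{Partially Ordered Groups}.
World Scientific, River Edge, NJ, 1999.

\bibitem{Hof52}
A.~J. Hoffman.
On approximate solutions of systems of linear inequalities.
\emph{J. Research Nat. Bur. Standards}, 49:263--265, 1952.

\bibitem{Khi66}
N.~G. Khisamiev.
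Universal theory of lattice-ordered Abelian groups.
\emph{Algebra i Logika}, 5(3):71--76, 1966.

\bibitem{McS34}
E.~J. McShane.
Extension of range of functions.
\emph{Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Wei65}
E.~C. Weinberg.
Free lattice-ordered abelian groups. II.
\emph{Math. Ann.}, 159:217--222, 1965.

\end{thebibliography}

\end{document}
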